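# Atlas estimation without a hypertemplate

Claude

*Autonomous unpublished manuscript*

## Abstract

This article studies diffeomorphic atlas estimation when the template is free: it ranges over all shapes in a given ball, with any topology and with no penalty on its geometry. We work with Gaussian kernels and assume only that registration lowers the cost. For closed hypersurfaces compared as functional currents, a free atlas always exists and bounds a semianalytic set. For closed shapes of higher codimension, and for surfaces with boundary, it never exists, even among all currents of finite mass. For unoriented varifolds, a relaxed atlas exists and is carried by a proper analytic set. The second part of the article determines the large sample behaviour of the usual hypertemplate estimator. It forgets the hypertemplate and converges to the set of free atlases in the first case, while its volume tends to infinity in the second. The proofs rest on the fact that the Gaussian tails of optimal deformations separate the terms of their chronological expansion.

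## 1. Introduction

An atlas of a population of shapes is a template that can be registered on all subjects at least average cost. Charlier, Charon and Trouvé [1] formulated this problem for functional shapes (fshapes), that is, shapes carrying a signal. They proved that it has a solution when the template is confined to the orbit of a *hypertemplate* and its distance to the hypertemplate is penalized, a device going back to Ma, Miller and Younes [2] and their collaborators.

The hypertemplate fixes the topology of the answer and biases its geometry. The authors of [1] would rather optimize over all templates, but they expect that problem to be ill posed (§4.1). They implement such a "free" algorithm and leave the existence of minimizers open (§7.2). The question also governs the hypertemplate method itself. Its penalty is one term against $N$ data terms, so the free problem is its limit as the number of subjects grows.

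The main purpose of this paper is to settle the free problem for currents (Theorem 1). The answer depends on the type of the shapes, and not on the population or the weights, as long as registration lowers the cost. For closed hypersurfaces the problem has a solution without any regularization. Every minimizer bounds a region where a real-analytic function is negative, and its area is bounded a priori. In higher codimension, or when a boundary is allowed, there is no minimizer. We then obtain the large sample limit of the hypertemplate estimator (Theorem 2). For closed space curves and open surfaces its volume diverges, even when the data are smooth and free of noise.

For fixed registrations the problem is convex in the template, and its gradient is an analytic function $U$. Everything depends on whether $U$ can vanish identically. This happens when no deformation is allowed, and the atlas is then the blurred average of the subjects. We show that it cannot happen otherwise. In the chronological expansion of $U$, each term decays at its own Gaussian rate, so $U=0$ forces every term to vanish. The identity then persists when all velocities are multiplied by $\lambda$. Differentiating at $\lambda=1$ shows that the registration energy is zero.

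Currents and varifolds were brought to shape matching in [3] and [4], and extended to signals in [5] and [1]. Glaunès and Joshi [6] deform the subjects towards the template, which is then a weighted union of $N$ surfaces. The forward model with a free current as template is due to Durrleman, Pennec, Trouvé and Ayache [7]. The existence results we know for fshapes [1, 8, 9] all keep the support in a fixed orbit. The inconsistency discussed in [10, 11] is caused by observation noise. The law of large numbers of [12] concerns exact Fréchet means and leaves diffeomorphic metrics as an open direction. Using analyticity to exclude relaxed solutions is a classical idea in control, see [13] for optimal sets, and in information theory [14]. The chronological expansion is that of Chen and of Agrachev and Gamkrelidze [15]. To our knowledge, the argument that excludes $U=0$ is new.

Two limits should be stated at once. We measure signal variations with a kernel norm, because with the $L^2$ norm of [1] and currents the free problem has no solution for large signal penalties (Proposition 4). For the unoriented term of [1] we describe the relaxed atlas and the large sample limit, but we do not decide when that atlas is a surface of multiplicity one.

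Sections 2 and 3 set up the problem, Section 4 contains the main argument, and Section 5 treats large samples. Two technical proofs are deferred to the appendices.

## 2. Fshapes, dissimilarity measures and metamorphoses

### 2.1 Dissimilarity measures

Let $1\le d\le n-1$ and $\Lambda=\Lambda^d\mathbb R^n$, and let $\mathbb G\subset\Lambda$ be the set of unit simple $d$-vectors. An fshape $Y=(X,g)$ is a bounded oriented $d$-rectifiable set of finite volume with a measurable signal $g$. Writing $\xi_X\in\mathbb G$ for the tangent $d$-vector, we put
$$\mu_Y(\omega)=\int_X\omega(x,\xi_X,g(x))\,d\mathcal H^d,\qquad [X](\theta)=\int_X\theta(x,\xi_X)\,d\mathcal H^d .$$

Let $W$ be the reproducing kernel Hilbert space (RKHS) of
$$k\big((x,\xi,m),(x',\xi',m')\big)=e^{-a|x-x'|^2}\,\kappa(\langle\xi,\xi'\rangle)\,e^{-|m-m'|^2/\sigma_f^2},\qquad |\xi|=|\xi'|=1,$$
and let $K_W:W'\to W$ be the Riesz isometry. The choice $\kappa(t)=t$ gives functional *currents* [5]. The choice $\kappa(t)=e^{-2(1-t^2)/\sigma_t^2}$ gives the functional *varifolds* used in [1].

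Functions of $\xi$ are extended to $\Lambda\setminus\{0\}$ by positive homogeneity of degree one. A *test function* is a smooth $\theta(x,\xi)$ that is linear in $\xi$ (a $d$-form) for currents, and even in $\xi$ for varifolds.

### 2.2 Metamorphoses

Let $H$ be the RKHS of $e^{-b|x-y|^2}$ on $\mathbb R^n$, and let $V=H^n$. The space $H$ is dense in $C^1$ of any closed ball. Its elements are entire, with
$$|g(z)|\le|g|_H\,e^{2b|\operatorname{Im}z|^2}.\tag{1}$$

A *control* is a pair $w=(v,h)\in L^2([0,1],V\times H)$, with
$$\|w\|^2=\int_0^1\big(\gamma_V|v_t|_V^2+\gamma_f|h_t|_H^2\big)dt .$$
It generates the flow $\phi_t$ of $v$ and the residual $\zeta_t=\int_0^th_s\circ\phi_s\,ds$. It sends a template $(X,f)$, with $f\in H$, to $(\phi_1(X),(f+\zeta_1)\circ\phi_1^{-1})$. By the area formula, the deformed template acts on $\omega\in W$ as $[X](A_{f,w}\omega)$, where
$$(A_{f,w}\omega)(x,\xi)=\omega\big(\phi_1(x),\,D\phi_1(x)\xi,\,f(x)+\zeta_1(x)\big).$$
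Thus $TA_{f,w}\in W'$ is defined for every compactly supported distribution $T$ on test functions.

For purely geometrical shapes one deletes $m$, $f$ and $h$. Theorems 1 and 2 and their proofs are unchanged.

## 3. Mathematical formulation of free atlas estimation

### 3.1 Template spaces

Fix an open ball $D$, the field of view. We consider four types of templates in $\bar D$, each with a convex relaxed space $\mathcal T$.

| Case | Kernel | Templates | $\mathcal T$ |
|---|---|---|---|
| (A) | currents | boundaries of solids, $d=n-1$ | $\{\partial u:\ 0\le u\le\mathbf 1_D\}$ |
| (B1) | currents | closed, $d\le n-2$ | closed currents of finite mass in $\bar D$ |
| (B2) | currents | with boundary, $d\ge2$ | all currents of finite mass in $\bar D$ |
| (C) | varifolds | any, $d\ge 2$ | all finite nonnegative varifolds in $\bar D$ |

Here $\partial u(\theta)=\int u\,\mathrm d\theta$ for $u\in L^\infty$, and $\partial\mathbf 1_\Omega=[\partial\Omega]$. We write $\|T\|_{-k}$ for the norm dual to $C^k(\bar D\times\mathbb G)$ on test functions.

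A *hypertemplate* is a nonempty smooth compact oriented submanifold $X_0\subset D$ of the given type, taken connected with nonempty boundary in case (B2). Its orbit is taken under the flows of a Gaussian RKHS $V_0$ of any width.

**Proposition 1.** *For every $T\in\mathcal T$ there are $X_j\subset D$ in the orbit of $X_0$ with $\sup_j\|[X_j]\|_{-1}<\infty$ and $\|[X_j]-T\|_{-2}\to0$.*

The proof is in Appendix B.

### 3.2 Variational formulation

A *population* is the law $P$ of a random fshape $Y$ whose support lies in a fixed ball $B_0$ and has volume at most $M_0$. Finite samples are included. All weights $\gamma$ are positive. We set
$$R(T,f;Y)=\min_w\Big\{\tfrac12\|w\|^2+\tfrac{\gamma_W}2\|TA_{f,w}-\mu_Y\|_{W'}^2\Big\},$$
$$J(T,f)=\tfrac{\gamma_0}2|f|_H^2+\mathbb E\,R(T,f;Y).$$
A *free atlas* is a minimizer of $J$ on $\mathcal T\times H$, and $J^*$ denotes the infimum. Below, constants depend on $P$ only through $B_0$ and $M_0$. Put $\mathcal K_M=\{(T,f):\|T\|_{-1}+|f|_H\le M\}$.

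**Lemma 1.**

1. *On $\mathcal K_M$ the minimum defining $R$ is attained by a measurable choice $w^Y$ with $\|w^Y\|\le C$. Moreover $\|TA_{f,w^Y}-TA_{0,0}\|_{W'}\le C(|f|_H+\|w^Y\|)$.*
2. *On $\mathcal K_M$, for every $k$, the function $R$ is Lipschitz for $\|T\|_{-k}+\|f\|_{C^1(\bar D)}$, uniformly in $Y$.*
3. *Let $J(T_j,f_j)$ be bounded, and in case (B) let the masses of the $T_j$ be bounded. Then the sequence lies in some $\mathcal K_M$, with $M$ depending only on these bounds. Along a subsequence, $T_j\to T\in\mathcal T$ in $\|\cdot\|_{-2}$, $f_j\rightharpoonup f$, and $J(T,f)\le\liminf J(T_j,f_j)$.*

The proof is in Appendix A. By Proposition 1 and Lemma 1, $J^*$ is also the infimum over true shapes, and even over the orbit of any hypertemplate.

### 3.3 The registration gain

Define
$$J^0=\inf_{T\in\mathcal T}\tfrac{\gamma_W}2\,\mathbb E\|TA_{0,0}-\mu_Y\|^2_{W'},\qquad \Gamma=J^0-J^*\ge0 .$$
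Our only hypothesis will be $\Gamma>0$, which says that registration does better than plain averaging.

**Proposition 2.** *Suppose that $\mu_Y$ is not almost surely constant.*

1. *If the subjects are smooth, isotopic to $X_0$ as oriented manifolds, and carry continuous signals, then $\Gamma>0$ for all large $\gamma_W$.*
2. *In case (A), let the subjects be boundaries of solids $\Omega_Y\subset D$ with zero signal, and put $\bar u=\mathbb E\mathbf 1_{\Omega_Y}$. Then $\Gamma>0$ for every $\gamma_W$, unless $\operatorname{supp}\nabla\bar u$ lies in the zero set of a nonzero real-analytic function.*

*Proof.* (1) We have $J^0\ge\frac{\gamma_W}2\mathbb E\|\mu_Y-\mathbb E\mu_Y\|^2=c\gamma_W$ with $c>0$. By the density of $H$, controls bring $(X_0,0)$ arbitrarily close to each subject in $W'$. Dominated convergence gives $J([X_0],0)/\gamma_W\to0$.

(2) The value $J^0$ is attained at $\partial\bar u$. If $\Gamma=0$, the control $w=0$ is optimal at $(\partial\bar u,0)$ for almost every $Y$. Its first variation gives $\int\bar u\operatorname{div}(\rho_Yv)=0$ for all $v\in V$, where
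$$\rho_Y=\Delta\big(e^{-a|\cdot|^2}*(\bar u-\mathbf 1_{\Omega_Y})\big).$$
Hence the analytic function $\rho_Y$ vanishes on $\operatorname{supp}\nabla\bar u$. Outside the stated exception it vanishes everywhere. Taking Fourier transforms gives $\mathbf 1_{\Omega_Y}=\bar u$ almost surely, a contradiction. ∎

## 4. Existence results for free atlases

### 4.1 Introduction

The main result is the following.

**Theorem 1.** *Let $P$ be any population with $\Gamma>0$.*

**(A)** *A free atlas exists. Every free atlas has $T=[\partial\Omega]$ with $\Omega=D\cap\{\rho<0\}$, for a real-analytic function $\rho\not\equiv0$ on $\mathbb R^n$. The area of $\partial\Omega$ is bounded by a constant that depends on $P$ only through $B_0$, $M_0$ and a positive lower bound for $\Gamma$.*

**(B)** *No free atlas exists. Along every minimizing sequence the mass of the template tends to infinity.*

**(C)** *A free atlas exists in $\mathcal T$. Every free atlas is carried by the zero set of a real-analytic function that is nonnegative and not identically zero on $D\times\mathbb G$.*

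In case (A) the set $\Omega$ is semianalytic. So it has finitely many components, and its boundary is an analytic hypersurface outside a closed set of dimension at most $n-2$ [16].

### 4.2 Optimality conditions

Let $(T,f)\in\mathcal K_M$ be a free atlas with optimal controls $w^Y$. Define
$$\omega_Y=K_W(TA_{f,w^Y}-\mu_Y),\qquad U_\lambda=\mathbb E\,A_{\lambda f,\lambda w^Y}\,\omega_Y,\qquad U=U_1 .$$
Note that $\omega_Y$ does not depend on $\lambda$. The uniform bounds of Lemma 1 justify differentiating under the expectation.

Moving $T$ towards another template, with $f$ and the controls frozen, gives
$$(T'-T)(U)\ge0\qquad\text{for all }T'\in\mathcal T.\tag{2}$$
Replacing $(f,w^Y)$ by $(\lambda f,\lambda w^Y)$ and differentiating at $\lambda=1$ gives
$$\mathcal E:=\gamma_0|f|_H^2+\mathbb E\|w^Y\|^2=-\gamma_W\,T\big(\partial_\lambda U_\lambda|_{\lambda=1}\big).\tag{3}$$
Using $T$ as a competitor for $J^0$, and Lemma 1(1), we also have
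$$\Gamma\le C\big(|f|_H+\mathbb E\|w^Y\|\big)\le C\sqrt{\mathcal E}.\tag{4}$$

We next describe the optimal controls. On $Z=\mathbb R^n\times(\Lambda\setminus\{0\})\times\mathbb R$, a pair $(v,h)$ defines the vector field
$$L_{(v,h)}=v(x)\cdot\partial_x+(Dv(x)\cdot\xi)\cdot\partial_\xi+h(x)\,\partial_m ,$$
where $Dv$ acts on $\Lambda$ as a derivation. Extend $w^Y$ to $[-1,1]$ by $w^Y_t=(0,f)$ for $t<0$. Write $L_t=L_{w^Y_t}$, let $\Phi^\lambda_{s,t}$ be the flow of $\lambda L_t$, and put $\Phi=\Phi^1$. Then
$$A_{\lambda f,\lambda w^Y}\,\omega=\omega\circ\Phi^\lambda_{-1,1}\big|_{m=0}.$$

We say that a smooth function $\theta$ on $Z$ is of class $\mathcal G_r$ if the following holds. For every partial derivative $\partial$ and every compact set $Q$ of values of $(\xi,m)$, the function $e^{r\,x\cdot x}\partial\theta$ extends to an entire function of $x$ bounded by $Ce^{C|x|}$ on $\mathbb C^n\times Q$.

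**Lemma 2.** *We have $\omega_Y\in\mathcal G_a$, and the components of $w^Y_t$ belong to $\mathcal G_b$. The constants are uniform for almost all $Y$ and $t$. Consequently $L_t$ maps $\mathcal G_r$ to $\mathcal G_{r+b}$, with uniform control of the constants.*

*Proof.* For a smooth pair $\delta=(v',h')$ put
$$\ell^Y_t(\delta)=T\Big(\big(L_\delta(\omega_Y\circ\Phi_{t,1})\big)\circ\Phi_{-1,t}\big|_{m=0}\Big).$$
The flows move points by a bounded amount and have bounded derivatives. Hence $|\ell_t^Y(\delta)|\le C\|\delta\|_{C^2(B)}$ for a fixed ball $B$. By the variation formula for flows, stationarity in $w^Y$ and in $f$ reads
$$\gamma_V\langle v^Y_t,v'\rangle_V+\gamma_f\langle h^Y_t,h'\rangle_H=-\gamma_W\,\ell_t^Y(v',h')\qquad\text{for a.e. }t\in[0,1],$$
$$\gamma_0\langle f,f'\rangle_H=-\gamma_W\,\mathbb E\int_{-1}^0\ell^Y_t(0,f')\,dt .$$
Take the kernel $e^{-b|\cdot-x|^2}$ as the variation. Each component of $w_t^Y(x)$ then has the form
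$$e^{-b\,x\cdot x}\,\ell\big(y\mapsto e^{2b\,x\cdot y-b|y|^2}\big),$$
with $\ell$ uniformly bounded on $C^2(B)$. This function is of class $\mathcal G_b$.

Likewise $\omega_Y(x,\xi,m)$ is obtained by applying $TA_{f,w^Y}-\mu_Y$ to the kernel $k((x,\xi,m),\cdot)$. This functional is uniformly bounded on $C^1_b$ and has spatial support in a fixed ball, so $\omega_Y\in\mathcal G_a$. Finally, differentiation preserves each class, and rates add under products. ∎

### 4.3 Separation of the Gaussian tails

Call a function $G(\lambda,x)$ *admissible*, with constants $\delta_0,C_0,C_1,\dots$, if it has the following two properties.

**(a)** It is holomorphic and bounded by $C_0$ on the complex $\delta_0$-neighbourhood of $[-2,2]\times\mathbb R^n$.

**(b)** There are entire functions $p_k$ with $|p_k(z)|\le C_ke^{C_k|z|}$ such that, for all $K\ge0$, $\lambda\in[-2,2]$ and $x\in\mathbb R^n$,
$$\Big|G(\lambda,x)-\sum_{k=0}^K\lambda^kp_k(x)\,e^{-(a+kb)|x|^2}\Big|\le C_K|\lambda|^{K+1}e^{C_K|x|}\,e^{-(a+(K+1)b)|x|^2}.$$

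**Lemma 3.** *For each $\xi\in\mathbb G$, the function $U_\lambda(x,\xi)$ and its first derivatives in $x$ are admissible, with constants depending only on $M$. The function $U$ is real-analytic on $\mathbb R^n\times\mathbb G$.*

*Proof.* By (1), the fields $w^Y_t$ and their derivatives are bounded on the strip $|\operatorname{Im}x|\le1$ by a function of $t$ with uniformly bounded integral. Take complex $(\lambda,x,\xi)$ within $\delta_0$ of $[-2,2]\times\mathbb R^n\times\mathbb G$. By Gronwall's lemma the trajectory stays within $C\delta_0$ of a real trajectory, and it depends holomorphically on the data. Along real trajectories $(\xi,m)$ stays in a fixed compact subset of $(\Lambda\setminus\{0\})\times\mathbb R$. The kernel formula shows that $\omega_Y$ is holomorphic and uniformly bounded near these points. Taking expectations gives analyticity and (a). Cauchy's estimates give (a) for the derivatives.

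Now iterate the identity
$$\theta\circ\Phi^\lambda_{-1,t}=\theta+\lambda\int_{-1}^t(L_s\theta)\circ\Phi^\lambda_{-1,s}\,ds .$$
This gives the chronological expansion
$$\omega_Y\circ\Phi^\lambda_{-1,1}=\sum_{k=0}^K\lambda^k\int L_{t_k}\cdots L_{t_1}\omega_Y\;+\;\lambda^{K+1}\int\big(L_{t_{K+1}}\cdots L_{t_1}\omega_Y\big)\circ\Phi^\lambda_{-1,t_{K+1}},$$
where the integrals run over ordered times $1>t_1>t_2>\dots>-1$.

By Lemma 2 the $k$-th term is of class $\mathcal G_{a+kb}$. The last integrand is a function of class $\mathcal G_{a+(K+1)b}$ composed with a flow. That flow moves $x$ by a bounded amount and has bounded first derivatives in $x$. So the remainder and its first derivatives satisfy the bound in (b). All constants are uniform in $Y$. Setting $m=0$ and taking expectations proves (b). ∎

**Lemma 4.** *If $G$ is admissible and $G(1,\cdot)=0$ on $D$, then $G\equiv0$. Moreover, for fixed admissibility constants and every $\varepsilon>0$, there is $\delta>0$ such that*
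$$\sup_D|G(1,\cdot)|\le\delta\quad\Longrightarrow\quad\sup_D|\partial_\lambda G(1,\cdot)|\le\varepsilon .$$

*Proof.* By (a), $G(1,\cdot)$ vanishes on $\mathbb R^n$. Suppose that $p_k=0$ for all $k<K$. Then (b) at $\lambda=1$ gives
$$|p_K(x)|\le C_Ke^{C_K|x|-b|x|^2}\qquad\text{on }\mathbb R^n .$$
So the Fourier transform of $p_K$ is entire. It also has compact support, by the Paley–Wiener theorem, because $p_K$ is square integrable and of exponential type. Hence $p_K=0$.

By induction all $p_k$ vanish, and (b) shows that $G(\cdot,x)$ vanishes to infinite order at $\lambda=0$. By (a), $G\equiv0$.

For the second claim, consider the admissible functions with fixed constants. By Montel's theorem, applied to $G$ and to each $p_k$, they form a compact set for locally uniform convergence on the complex neighbourhood. A sequence contradicting the claim would have an admissible limit with $G(1,\cdot)=0$ on $D$ and $\partial_\lambda G(1,\cdot)\not\equiv0$. This contradicts the first claim. ∎

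**Proposition 3.** *Let $\Gamma>0$ and let $(T,f)$ be a free atlas. In cases (A) and (B1), $\mathrm dU$ does not vanish identically on $D$. In cases (B2) and (C), $U$ does not vanish identically on $D\times\mathbb G$.*

*Proof.* Suppose otherwise. By Lemmas 3 and 4, for every $\lambda\in[-2,2]$ we have $\mathrm dU_\lambda\equiv0$ in the first two cases and $U_\lambda\equiv0$ in the other two.

In the first two cases $T=\partial S$, where $S=u$ in (A) and $S$ is the cone over $T$ in (B1). So $T(U_\lambda)=0$ for all $\lambda$ in every case. Then (3) gives $\mathcal E=0$, and (4) gives $\Gamma=0$. ∎

### 4.4 Proof of Theorem 1

**Case (A).** Lemma 1(3) provides a minimizer $(\partial u,f)$. Comparison with $J(0,0)$ places every minimizer in a fixed $\mathcal K_M$. Write $\mathrm dU_\lambda=\rho_\lambda\,dx$ and $\rho=\rho_1$.

Condition (2) says that $\int(u'-u)\rho\ge0$ whenever $0\le u'\le\mathbf 1_D$. Hence $u=1$ almost everywhere on $D\cap\{\rho<0\}$, and $u=0$ almost everywhere on $\{\rho>0\}$. By Proposition 3 the analytic function $\rho$ is not identically zero, so its zero set is negligible. Thus $u=\mathbf 1_\Omega$.

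For the area bound, (3) and (4) give
$$c\,\Gamma^2\le\mathcal E\le\gamma_W|D|\,\sup_D\big|\partial_\lambda\rho_\lambda|_{\lambda=1}\big| .$$
Lemma 4 then yields $\sup_D|\rho|\ge\delta$, where $\delta$ depends only on a lower bound for $\Gamma$. We conclude by the standard argument for analytic zero sets [17].

By (a), $|\rho|\ge\delta/2$ on a ball $B'$ of controlled radius centred in $\bar D$. On any line meeting $B'$, the function $\rho$ is holomorphic and bounded in a strip of fixed width. Jensen's formula therefore bounds the number of its zeros in $\bar D$ on that line. From each point of $\bar D$, the ball $B'$ subtends a solid angle bounded below. So Crofton's formula, restricted to the lines meeting $B'$, bounds $\mathcal H^{n-1}(\bar D\cap\{\rho=0\})$. Finally, $\partial\Omega\subset\partial D\cup\{\rho=0\}$.

**Case (B).** Here $\mathcal T$ is a vector space, so (2) says that $U$ annihilates $\mathcal T$. This means $\mathrm dU=0$ on $D$ in (B1), and $U=0$ on $D$ in (B2). Both contradict Proposition 3, so there is no minimizer. A minimizing subsequence of bounded mass would produce one, by Lemma 1(3).

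**Case (C).** Existence follows from Lemma 1(3). Adding a Dirac mass to $T$ in (2) shows that $U\ge0$ on $\bar D\times\mathbb G$. Taking $T'=0$ shows that $T(U)\le0$. So $T$ is carried by $\{U=0\}$, and $U\not\equiv0$ by Proposition 3. ∎

**Remark 1.** For a finite population, the argument uses only (2) and stationarity in $f$ and in the controls. It therefore applies to every fixed point of alternating minimization with $\mathcal E>0$. In case (A) such a fixed point bounds a semianalytic set. In case (B) there is none.

### 4.5 The case of $L^2$ signals

With currents, the $L^2$ signal metric of [1] destroys existence even for closed hypersurfaces. For subjects $Y_i=(X^i,g^i)$, $1\le i\le N$, consider
$$\frac{\gamma_0}2\int_Xf^2+\frac1{2N}\sum_{i=1}^N\Big(\gamma_V\int_0^1|v^i_t|_V^2dt+\gamma_f\int_X(\zeta^i)^2+\gamma_W\big\|\mu_{(\phi^i(X),(f+\zeta^i)\circ(\phi^i)^{-1})}-\mu_{Y_i}\big\|_{W'}^2\Big).$$
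Here $\phi^i$ is the flow of $v^i$ at time one, and $f,\zeta^i\in L^2(X)$. The set $X$ ranges over the compact templates of type (A) or (B), of any topology. Up to normalization, this is the free functional of [1, §7.2] with currents.

**Proposition 4.** *If some $g^i$ is not almost everywhere zero, and $\gamma_0$ and $\gamma_f$ are large enough, this functional has no minimizer.*

Large signal penalties are the regime in which [1, Theorem 6] gives existence with a hypertemplate.

*Proof.* Take a minimizer. Let $\omega_i\in W$ represent the $i$-th residual, and put $\theta_i(x,\xi,m)=\omega_i(\phi^i(x),D\phi^i(x)\xi,m)$. Comparison with a fixed template carrying no signal bounds $v^i$ and $\omega_i$. Hence $|\partial_m^2\theta_i|\le K$ for $\xi\in\mathbb G$, with $K$ independent of $\gamma_0$ and $\gamma_f$.

Fix $x\in D\setminus X$, an index $i$ and $\eta\in\mathbb G$. Add to $X$ a round $d$-sphere of radius $r$ centred at $x$, in a $(d+1)$-plane containing the plane of $\eta$. On this sphere set $\zeta^i=t\langle\xi,\eta\rangle$ and let all other signals vanish. On the sphere $\xi$ has mean zero, and $\xi\langle\xi,\eta\rangle$ has mean a positive multiple of $\eta$. So, as $r\to0$, the functional changes by
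$$r^d\big(c\,t\,\partial_m\theta_i(x,\eta,0)+O(t^2)+o(1)\big),\qquad c>0 .$$
Minimality gives $\partial_m\theta_i(x,\eta,0)=0$. By analyticity, $\partial_m\omega_i(\cdot,\cdot,0)\equiv0$.

Stationarity in the signals gives, almost everywhere on $X$,
$$\gamma_f\zeta^i=-\gamma_W\,\partial_m\theta_i(x,\xi_X,f+\zeta^i),\qquad \gamma_0f=-\frac{\gamma_W}N\sum_i\partial_m\theta_i(x,\xi_X,f+\zeta^i).$$
Therefore $s=\max_i|f+\zeta^i|$ satisfies $s\le\gamma_WK(\gamma_0^{-1}+\gamma_f^{-1})\,s$. For large weights this forces $s=0$.

The deformed template then contributes nothing to $\partial_m\omega_i(\cdot,\cdot,0)$. What remains is a nonzero multiple of the Gaussian convolution of the measure $g^ie^{-(g^i)^2/\sigma_f^2}\,\xi_{X^i}\,\mathcal H^d|_{X^i}$. It vanishes only if $g^i=0$ almost everywhere. As $i$ was arbitrary, we have a contradiction. ∎

## 5. Large sample behaviour

Let $Y_1,Y_2,\dots$ be independent with law $P$, and let $J_N$ be the functional of the empirical law of the first $N$ subjects. The *hypertemplate estimator* $(\hat X_N,\hat f_N)$ minimizes
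$$J_N([X],f)+\frac{\gamma_{V_0}}{2N}\operatorname{dist}_{V_0}(X_0,X)^2$$
over $f\in H$ and over the $X\subset\bar D$ in the orbit of $X_0$. It exists by the direct method, as in [1]. Note that the signal penalty keeps a fixed weight relative to the average cost.

**Theorem 2.** *Let $\Gamma>0$ and let $X_0$ be any hypertemplate. The following hold almost surely.*

**(A)** *Write $\hat X_N=\partial\hat\Omega_N$. Every subsequence has a further subsequence along which $\hat\Omega_N\to\Omega$ in $L^1$ and $\hat f_N\rightharpoonup f$, where $([\partial\Omega],f)$ is a free atlas of $P$. The same holds for the free atlases of the sample. For large $N$, these are boundaries of semianalytic sets, with area bounded independently of $N$.*

**(B)** $\mathcal H^d(\hat X_N)\to\infty$.

**(C)** *The volumes of the $\hat X_N$ are bounded, and every weak cluster point of $([\hat X_N],\hat f_N)$ is a free atlas of $P$.*

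*Moreover, in case (A), the free atlases $(T_N,f_N)$ of the sample satisfy*
$$\mathbb E\,J(T_N,f_N)-J^*\le CN^{-1/2},$$
*with $C$ depending on $P$ only through $B_0$ and $M_0$.*

In particular, in case (A), if $P$ has a unique free atlas then all hypertemplates lead to it, whatever their topology.

*Proof.* The set $\mathcal K_M$ is totally bounded for $\|T\|_{-2}+\|f\|_{C^1(\bar D)}$. By Lemma 1(2) and the strong law of large numbers, almost surely $\sup_{\mathcal K_M}|J_N-J|\to0$ for every integer $M$.

Compare the estimator with a fixed $(X,f)$, where $X\subset D$ is in the orbit. The hypertemplate penalty of this competitor tends to zero. So Proposition 1 gives
$$\limsup_N J_N([\hat X_N],\hat f_N)\le J^* .$$

Consider any subsequence, with bounded volumes in case (B). Lemma 1(3), whose bounds are uniform over the empirical laws, keeps it in some $\mathcal K_M$. By uniform convergence it is minimizing for $J$, so its cluster points are free atlases. This proves (C), and it proves (B) by Theorem 1.

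In case (A) the limit is an indicator function, by Theorem 1. Weak-$*$ convergence of functions $0\le u_N\le\mathbf 1_D$ to an indicator implies convergence in $L^1$. The same reasoning applies to the free atlases of the sample. The empirical versions of $J^*$ and $J^0$ converge to $J^*$ and $J^0$, so the empirical gain eventually exceeds $\Gamma/2$. Theorem 1 then gives the area bound.

For the rate, note that
$$\|\partial u-\partial u'\|_{-k}\le C\|u-u'\|_{H^{1-k}(\mathbb R^n)} .$$
The functions $u$ lie in a bounded subset of $L^2(D)$. The signals lie in a bounded subset of $C^l(\bar D)$ for every $l$. For $k$ large, Lemma 1(2) and the classical entropy bounds for Sobolev embeddings show that the family of functions $R(T,f;\cdot)$ has uniform $\varepsilon$-entropy $O(1/\varepsilon)$. Dudley's inequality [18] gives $\mathbb E\sup|J_N-J|\le CN^{-1/2}$ on the relevant $\mathcal K_M$. The excess $J(T_N,f_N)-J^*$ is at most twice this supremum. ∎

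The free atlas also approximates the Karcher mean, without being given its topology. Let $J_\infty$ be defined like $J$, with $R$ replaced by $R_\infty=\inf\{\frac12\|w\|^2:TA_{f,w}=\mu_Y\}$. Up to the signal penalty, this is the Karcher functional.

**Proposition 5.** *In case (A), let the subjects be boundaries of solids, and suppose that $J_\infty$ is finite somewhere. As $\gamma_W\to\infty$, the free atlases converge along subsequences to minimizers of $J_\infty$, the solids converging in $L^1$. Each limit is a diffeomorphic copy of almost every subject.*

*Proof.* By weak compactness of bounded controls, $R$ increases to $R_\infty$ with $\gamma_W$. So $J$ increases to $J_\infty$. The minimum values are at most $\inf J_\infty$, so cluster points $(\partial u,f)$ exist. By monotonicity and Lemma 1(3), they satisfy $J\le\inf J_\infty$ for each fixed $\gamma_W$. Hence they minimize $J_\infty$.

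For almost every $Y$ we then have $(\partial u)A_{f,w}=\mu_Y$ for some control $w$. Gaussian convolution is injective, so integrating out the signal gives $u\circ\phi_1^{-1}=\mathbf 1_{\Omega_Y}$. Thus $u$ is an indicator, and the convergence holds in $L^1$. ∎

## 6. Conclusion

With Gaussian kernels and currents, the hypertemplate is unnecessary for closed hypersurfaces: the constraint of bounding a solid is enough to produce an atlas, and the sample atlases converge to the set of population atlases. For closed curves in space and for open surfaces there is no population atlas. There, a method that drives the sample cost to the population infimum must produce templates of unbounded volume, so some geometric regularization has to be kept as $N$ grows.

We have not addressed uniqueness. The free atlas may touch $\partial D$, and it may have several sheets when the gain is small. The main question left open concerns the unoriented term of [1]. By Theorem 1(C), a surface that is a free atlas must have its tangent planes in a proper analytic set on which $U$ attains its minimum. This is an overdetermined condition. We expect it to fail for most populations, but we have no proof.

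## Appendix A. Proof of Lemma 1

Let $\|w\|$ and $|f|_H$ be bounded. The standard estimates for flows [19] bound $\phi_t-\mathrm{id}$ and $\zeta_t$ with all their derivatives, as well as $(D\phi_t)^{-1}$, uniformly on $\mathbb R^n$. They also show that the $C^k$ norms of $\phi_t-\mathrm{id}$ and $\zeta_t$ are $O(\|w\|)$. When $w$ converges weakly, these maps converge in every $C^k$ on compact sets. The space $W$ embeds in every $C^k_b$. Hence, on $\mathcal K_M$,
$$\|TA_{f,w}-T'A_{f',w}\|_{W'}\le C_k\big(\|T-T'\|_{-k}+\|f-f'\|_{C^1(\bar D)}\big),$$
$$\|TA_{f,w}-TA_{0,0}\|_{W'}\le C(|f|_H+\|w\|),$$
and $w\mapsto TA_{f,w}$ is weakly sequentially continuous with values in $W'$.

Comparison with $w=0$ confines the minimization to a fixed ball of controls, so the minimum is attained. The set of minimizers is weakly compact and upper semicontinuous in $\mu_Y$. The Kuratowski–Ryll-Nardzewski theorem gives a measurable selection. This proves (1), and the first inequality above proves (2).

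For (3), a bound on $J$ bounds $f$. In case (A) the space $\mathcal T$ is bounded and weak-$*$ compact. In case (B) the mass is bounded by assumption. In case (C), some subject has $R\le J$, so $\|w\|$ and $\|TA_{f,w}\|_{W'}$ are bounded for its optimal control. Let $\omega_0$ be a fixed kernel section. It is positive, so $A_{f,w}\omega_0\ge c>0$ on $\bar D\times\mathbb G$, and the mass of $T$ is bounded.

In all cases a subsequence converges weakly in $\mathcal T\times H$. By the Arzelà–Ascoli theorem it converges for $\|T\|_{-2}+\|f\|_{C^1(\bar D)}$. Part (2) and the weak lower semicontinuity of $|f|_H$ complete the proof. ∎

## Appendix B. Proof of Proposition 1

By the Arzelà–Ascoli theorem it is enough to obtain weak convergence with $\|\cdot\|_{-1}$ bounded.

**Step 1: disjoint balls.** We approximate $T$ using finitely many disjoint closed embedded balls $B_i\subset D$.

- In case (A), divide $D$ into small cubes and fill the proper fraction of each with disjoint round $n$-balls. Then $T$ is a limit of sums $\sum[\partial B_i]$.
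- In case (B2), $T$ is a weak limit, with bounded mass, of finite sums of Dirac masses carrying simple $d$-vectors at distinct points of $D$. Since $d<n$, each Dirac mass is a limit of stacks of parallel oriented $d$-discs in a small ball. So $T$ is a limit of sums $\sum[B_i]$.
- In case (B1), write $T=\partial S$ with $S$ the cone over $T$. Since $d+1<n$, the same construction applies to $S$. So $T$ is a limit of sums $\sum[\partial B_i]$.
- In case (C), use the same stacks. Replace each disc by the boundary of a flattened $(d+1)$-ball having, in the limit, the same $d$-volume.

**Step 2: connected sums.** Shrink and translate $X_0$ to a tiny copy in $D$ that avoids the $B_i$. Join it to the $B_i$ one at a time, along arcs in the outer component of its complement that avoid the other balls.

In cases (A), (B1) and (C), thicken the arc to a thin $(d+1)$-dimensional band and form the connected sum with $\partial B_i$. In case (B2), start the arc on the boundary of the submanifold and attach $B_i$ by a thin $d$-dimensional ribbon. Pushing across the band and the ball shows that the isotopy class does not change. The isotopy is supported near the band and the ball, so the remaining balls are still accessible.

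Orientations match automatically in case (A), and they are irrelevant in case (C). In case (B) the band has positive codimension, so it can be twisted to give $B_i$ either orientation.

In cases (A) and (B1), the band contributes the boundary of a current of arbitrarily small mass. In cases (B2) and (C) it contributes an arbitrarily small $d$-volume, because $d\ge2$. Hence $T$ is a limit of smooth submanifolds of $D$ isotopic to $X_0$.

**Step 3: Gaussian flows.** By isotopy extension, each of these submanifolds is the image of $X_0$ under the flow of a smooth compactly supported time-dependent field. Approximate that field by elements of $L^2([0,1],V_0)$, in $C^1$ on a large ball. The flows then converge in $C^1$ on $X_0$. So the images eventually lie in $D$ and converge in $\|\cdot\|_{-1}$. ∎
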